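\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[scale=0.775]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\e{\varepsilon}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\cC{\mathcal C}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cO{\mathcal O}
\def\fp{\mathfrak p}
\def\st{\mathsf t}
\def\sx{\mathsf x}
\def\one{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}

\title[Rate-independent large deviations for a diffusion]{Rate-independent large deviations for a diffusion in a wiggly energy landscape}
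\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Brownian particle in a slowly loaded energy landscape on $\R^d$ with periodic microstructure. The period, the temperature and the loading rate tend to zero together, in the regime where the motion is thermally activated. We prove that the limit is rate-independent, and that the large-deviations rate functional is an energy-dissipation functional of Balanced-Viscosity type. The dissipation is explicit: one floods the wells of the tilted microscopic potential up to a depth set by temperature and loading rate, and takes the stable norm of the Agmon metric of the flooded landscape. The upper bound holds for every flooding depth below the threshold at which friction degenerates, and the full principle for all but countably many such depths. Separable potentials give classical dry friction with a temperature-dependent yield force. For $d\ge2$ the elastic domain can be non-convex.
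\end{abstract}

\maketitle

\section{Introduction}

\subsection{The origin of rate-independent evolution}
Dry friction, plasticity and hysteresis are commonly modelled by an inclusion
\begin{equation}\label{eq:RI}
0\in\partial\Psi(\dot x(t))+\nabla E(x(t),t),
\end{equation}
with $\Psi$ convex and $1$-homogeneous. An explanation going back to Prandtl~\cite{Pra28} regards such a law as the large-scale trace of motion in a rough landscape, helped over the barriers by thermal noise.

Without noise and in one dimension, the emergence of friction from roughness is well understood~\cite{ACJ96,Sul09,Mie12,DFM19}. In higher dimensions the deterministic problem is much harder: already for $d=2$ the averaged motion depends on fine properties of flows on a torus~\cite{Men02}. With noise, there are large-deviations principles for periodic microstructure on time scales too short for activated jumps~\cite{FS99,DS12}, and results on exponentially slow forcing of a fixed, finite number of wells~\cite{Fre00,HIP06}. In~\cite{SKTO} a heat bath is added to a system that is already rate-independent.

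Bonaschi and Peletier~\cite{BP16} replaced the diffusion by a one-dimensional jump process with linearized Kramers rates. They took its large-deviations limit at fixed temperature, and showed that the rate functional Mosco-converges, as the temperature vanishes, to the functional that defines Balanced Viscosity solutions of~\eqref{eq:RI}. Bonaschi and Rossi~\cite{BR17} extended this second step to the lattice $\Z^d$. It is conjectured in~\cite{BP16} that the two limits can be combined, and it is suggested in~\cite{DFM19} that the contact potentials of wiggly systems should be relevant as rate functions. The question behind these works concerns the diffusion that the lattice model stands for:
\begin{quote}
\emph{Does a Brownian particle in a wiggly landscape of arbitrary dimension obey a rate-independent law, and how does the landscape determine this law?}
\end{quote}
We answer this question for periodic microstructure, in a single limit and without the Kramers approximation.

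\subsection{The model}
Let $E$ be a smooth energy and $w$ a $\Z^d$-periodic function. We put $\mathcal E_n(x,t)=E(x,t)+n^{-1}w(nx)$ and consider
\begin{equation}\label{eq:SDE}
dX^n_t=-\tau_n\nabla\mathcal E_n(X^n_t,t)\,dt+\sqrt{\frac{2\tau_n}{n\beta_n}}\,dW_t,\qquad X^n_0=x_0\in\R^d,\quad t\in[0,T].
\end{equation}
For $d=1$ and $\tau_n=1$ this is the equation that motivates the jump rates in~\cite{BP16}. Here $\beta_n$ is the inverse temperature on the scale of the wiggles, and $\tau_n$ measures the slowness of the loading. We assume that
\begin{equation}\label{eq:regime}
n\to\infty,\qquad\beta_n\to\infty,\qquad\beta_n^{-1}\log\tau_n\to\theta>0 .
\end{equation}
No relation between $n$ and $\beta_n$ is imposed. We usually write $\beta$ and $\tau$ without index.

\subsection{Heuristics}
Near a point where the macroscopic force is $\xi=-\nabla E$, the particle sees the tilted potential
\[
U_\xi(y)=w(y)-\xi\cdot y .
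\]
In microscopic units it has a time of order $\tau\approx e^{\beta\theta}$ available for each cell that it crosses. By the Arrhenius law, this is enough to climb a height $\theta$ above the bottom of a well.

Two consequences are to be expected. First, the particle can rest only if $U_\xi$ has a well of depth at least $\theta$. Secondly, the lower part of every well is explored at no cost. We therefore fill each well with water, until the water is $\theta$ deep or spills over. Moving across a lake is free. On dry land the particle pays the Freidlin--Wentzell price $\frac12(|\nabla U_\xi||\dot y|+\nabla U_\xi\cdot\dot y)$, which is $1$-homogeneous in $\dot y$. Optimizing over long paths gives a cost $\frac12(\fp(v,\xi)-\xi\cdot v)$ for a macroscopic displacement $v$, where $\fp(\cdot,\xi)$ is a norm.

\subsection{Large deviations and variational formulations}
The function $\fp$ plays the role of the \emph{contact potential} in the theory of Balanced Viscosity solutions of Mielke, Rossi and Savar\'e~\cite{MRS12}. As in that theory, the limit curves jump, and we keep track of the jump transitions by working with parametrized graphs $s\mapsto(\sx(s),\st(s))$.

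The expected Hamiltonian takes only the values $0$ and $+\infty$, and we do not use convergence of nonlinear generators. We use instead the reversibility of the frozen dynamics. The upper bound combines the weighted $L^2$ method of Agmon and Davies~\cite{Agm82,Dav87} with a Hardy inequality for the flooded landscape (Lemma~\ref{lem:hardy}), which is the main new estimate. The lower bound combines Freidlin--Wentzell paths~\cite{FW12} on dry land with an energy estimate in the lakes. Neither bound needs the hierarchy of metastable cycles or non-degeneracy of critical points.

\subsection{Results}
We describe the results informally here. They hold for $0<\theta<\theta_*$, where $\theta_*>0$ depends only on $w$ and is the exact threshold at which $\fp$ ceases to be uniformly coercive (Remark~\ref{rem:sharp}).

\begin{statement}[Large deviations]\label{st:1}
For all but countably many $\theta$, the graph of $X^n$ satisfies a large-deviations principle with speed $n\beta_n$ and rate functional
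\[
\J(\sx,\st)=\frac12\Big[\int_0^1\fp(\dot\sx,-\nabla E)\,ds+E(\sx(1),T)-E(x_0,0)-\int_0^1\partial_tE\;\dot\st\,ds\Big],
\]
subject to the constraint that time advances only where $U_{-\nabla E}$ has a well of depth at least $\theta$.
\end{statement}

\begin{statement}[The limit evolution]\label{st:2}
For every $\theta$, the process concentrates exponentially fast on the solutions of the rate-independent system $\J=0$.
\end{statement}

\begin{statement}[The friction law]\label{st:3}
If $d=1$, the curves with $\J=0$ are the Balanced Viscosity solutions of~\eqref{eq:RI} with forward yield force
\[
A^+=\max_{y<y'}\frac{w(y')-w(y)-\theta}{y'-y}.
\]
If $w$ is separable, $E$ is strictly convex and the initial state is stable, then in any dimension $X^n$ converges to the unique solution of~\eqref{eq:RI} with a weighted $\ell^1$-dissipation. For general $w$ the limit need not have the form~\eqref{eq:RI} for any convex $\Psi$.
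\end{statement}

Statement~\ref{st:1} is Theorem~\ref{thm:main}, and Statement~\ref{st:2} is Corollary~\ref{cor:LLN}. Statement~\ref{st:3} consists of Theorem~\ref{thm:sep} and Proposition~\ref{prop:nonconvex}.

\subsection{Outline}
Section~\ref{sec:flood} constructs the rate functional and states the main theorem. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:examples} computes the friction law in examples, and Section~\ref{sec:discussion} discusses the results and their limits.

\section{Flooded Landscapes \& Large Deviations}\label{sec:flood}

Throughout the paper we assume that
\begin{equation}\label{eq:ass}
\begin{cases}
E\in C^\infty(\R^d\times[0,\infty)),\ E\ge0,\ \text{and the first and second derivatives of $E$ are bounded;}\\
w\in C^\infty(\R^d)\text{ is $\Z^d$-periodic;}\\
\text{for each $\xi\in\R^d$, the equation $\nabla w=\xi$ has finitely many solutions modulo $\Z^d$.}
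\end{cases}
\end{equation}
We write $U=U_\xi$ when $\xi$ is fixed. Constants $C,c>0$ may change from line to line.

\subsection{Wells and lakes}
For $h>U(y)$, let $Q(y,h)$ be the connected component of $\{U<h\}$ that contains $y$. We call it a \emph{well} at level $h$, of \emph{depth} $h-\inf_{Q(y,h)}U\in(0,\infty]$. Any two wells are nested or disjoint. We set
\[
D(\xi):=\sup\{\text{depth of }Q:\ Q\text{ is a bounded well of }U_\xi\},\qquad\sup\emptyset:=0 .
\]
Given $\theta>0$, a point is \emph{wet} if it lies in a well of depth at most $\theta$, and \emph{dry} otherwise. The wet points form an open periodic set $\L=\L_{\xi,\theta}$, which increases with $\theta$. Define
\[
\theta_*:=\sup\big\{\theta>0:\ \text{the components of $\overline{\L_{\xi,\theta}}$ have diameter bounded uniformly in $\xi\in\R^d$}\big\}.
\]

\begin{lemma}\label{lem:lakes}
\begin{itemize}
\item[(a)] $\theta_*>0$.
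\item[(b)] Suppose that all wells of depth at most $\theta$ are bounded, as is the case for $\theta<\theta_*$. Then the components of $\L$, called \emph{lakes}, are wells of depth at most $\theta$, and there are finitely many of them modulo $\Z^d$. Each compact subset of a lake lies in a bounded well of depth strictly less than $\theta\wedge D(\xi)$.
\item[(c)] For $\theta<\theta_*$, the function $D\wedge\theta$ is Lipschitz continuous.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Lambda=\|\nabla^2w\|_\infty$. Along the segment from $y$ to $y-\nabla U(y)/\Lambda$, the function $U$ does not exceed $U(y)$, and it drops by at least $|\nabla U(y)|^2/2\Lambda$. Hence
\begin{equation}\label{eq:wetgrad}
|\nabla U|^2\le2\Lambda\theta\quad\text{on }\overline\L .
\end{equation}
For each $\xi$ and small $\e$, the set $\{|\nabla U_\xi|\le\e\}$ is contained in a locally finite union of disjoint closed balls of radius less than $1$, centred at the critical points. Since $\nabla w$ is bounded, a finite covering argument in $\xi$ gives one $\e$ such that, for all $\xi$, the components of $\{|\nabla U_\xi|\le\e\}$ have diameter at most $2$. Thus $\theta_*\ge\e^2/2\Lambda$.

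(b) For wet $y$, let $h_y$ be the supremum of the levels $h$ for which $Q(y,h)$ has depth at most $\theta$. Then $Q(y,h_y)=\bigcup_{h<h_y}Q(y,h)$ is a maximal well of depth at most $\theta$. These maximal wells are open and disjoint, so they are the components of $\L$. Each contains a local minimum of $U$, which gives the finiteness. A compact subset of $Q(y,h_y)$ lies in some $Q(y,h)$ with $h<h_y$, whose depth is strictly smaller.

(c) Let $0<H<D(\xi)\wedge\theta$. By lowering the level of a deeper well we find a well $Q$ of $U_\xi$ of depth $H$. Its diameter is at most some $R=R(\theta)$, so $U_{\xi'}-U_\xi$ oscillates by at most $R|\xi'-\xi|$ on $\overline Q$. Hence $Q$ contains a well of $U_{\xi'}$ of depth at least $H-R|\xi'-\xi|$, whenever this number is positive.
\end{proof}

In the situation of (b), the \emph{flooded landscape} $\widehat U$ is defined to equal the level of the lake on each lake, and $U$ elsewhere. (In image analysis this operation is known as the $h$-minima transform~\cite{Soi03}.) The function $\widehat U-U$ is Lipschitz and periodic, with values in $[0,\theta]$, and it vanishes off $\L$. Along any Lipschitz path $\gamma$ we therefore have
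\begin{equation}\label{eq:chain}
\tfrac{d}{ds}\widehat U(\gamma)=\one_{\{\gamma\notin\L\}}\nabla U(\gamma)\cdot\dot\gamma\quad\text{a.e.}
\end{equation}

\subsection{The contact potential}
\begin{definition}
The \emph{flooded Agmon distance} and the \emph{contact potential} are
\[
\rho(y,y'):=\inf_\gamma\int\one_{\{\gamma\notin\L\}}|\nabla U(\gamma)|\,|\dot\gamma|\,ds,\qquad
\fp(v,\xi):=\lim_{R\to\infty}\frac{\rho(0,Rv)}R,
\]
where the infimum is over Lipschitz paths from $y$ to $y'$. We put $\ell(v,\xi):=\frac12\big(\fp(v,\xi)-\xi\cdot v\big)$.
\end{definition}

This is the stable norm of a periodic pseudo-metric, as in~\cite{Bur92}. Since $\rho$ is periodic and $\rho(y,y')\le\|\nabla U\|_\infty|y-y'|$, we have $\rho(0,v+v')\le\rho(0,v)+\rho(0,v')+C$. By subadditivity the limit exists, and it defines a seminorm in $v$ with
\begin{equation}\label{eq:fekete}
\fp(v,\xi)\le\|\nabla U\|_\infty|v|,\qquad
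\fp(v,\xi)\le\rho(y,y+v)+C,\qquad
\fp(z,\xi)=\inf_{k\ge1}\frac{\rho(0,kz)}k\quad(z\in\Z^d).
\end{equation}
By~\eqref{eq:chain}, for $\theta<\theta_*$,
\begin{equation}\label{eq:ell}
\ell(v,\xi)=\lim_{R\to\infty}\frac1R\,\inf_{\gamma:\,0\to Rv}\ \frac12\int\one_{\{\gamma\notin\L\}}\big(|\nabla U(\gamma)||\dot\gamma|+\nabla U(\gamma)\cdot\dot\gamma\big)\,ds\ \ge0 .
\end{equation}

The upper bound needs a dual description of $\fp$. Let $Z$ be the union of $\overline\L$ and the critical set of $U$. A \emph{calibration} with \emph{slope} $p\in\R^d$ is a smooth function $\phi$ such that $\phi(y)-p\cdot y$ is periodic, $\nabla\phi=0$ in a neighbourhood of $Z$, and $|\nabla\phi|\le(1-\eta)|\nabla U|$ everywhere for some $\eta\in(0,1)$.

\begin{proposition}\label{prop:p}
Let $0<\theta<\theta_*$.
\begin{itemize}
\item[(a)] $\fp(v,\xi)$ is the supremum of $p\cdot v$ over the slopes $p$ of calibrations.
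\item[(b)] $\fp$ is jointly continuous in $(v,\xi,\theta)$.
\item[(c)] There is $c>0$ such that $\fp(v,\xi)\ge\max\{c|v|,|\xi\cdot v|\}$ for all $v$ and $\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
The components $Z_j$ of $Z$ are compact and finite in number modulo $\Z^d$. Each is a finite union of points and closures of lakes. Choose a translation-invariant family of smooth cut-off functions $0\le\zeta_j\le1$ with disjoint compact supports, such that $\zeta_j=1$ near $Z_j$. Outside any periodic neighbourhood of $Z$, the function $|\nabla U|$ has a positive lower bound.

(a) A calibration satisfies $\phi(y')-\phi(y)\le\rho(y,y')$, so $p\cdot v\le\fp(v,\xi)$. Conversely, given $v$, choose $p$ with $p\cdot v=\fp(v,\xi)$ and $p\cdot v'\le\fp(v',\xi)$ for all $v'$. Put
\[
\phi_0(y):=\inf_{z\in\Z^d}\{p\cdot z+\rho(z,y)\}.
\]
This is finite, because $\rho(z,0)\ge\fp(-z,\xi)\ge-p\cdot z$. Moreover $\phi_0-p\cdot y$ is periodic and $|\phi_0(y)-\phi_0(y')|\le\rho(y,y')$. Hence $|\nabla\phi_0|\le|\nabla U|$ a.e., and $\phi_0$ equals a constant $c_j$ on each $Z_j$.

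For $\delta>0$, subtract from $\phi_0$, for each $j$, the truncation of $\phi_0-c_j$ to the interval $[-\delta\zeta_j,\delta\zeta_j]$. The resulting function is constant near each $Z_j$. Its gradient is bounded by $|\nabla\phi_0|+\delta\sum_j|\nabla\zeta_j|\le(1+C\delta)|\nabla U|$. After mollification on a sufficiently small scale and division by $1+3C\delta$, it is a calibration with slope $p/(1+3C\delta)$.

(b) By~\eqref{eq:fekete}, $\fp$ is Lipschitz in $v$, locally uniformly in the other variables. So we fix $v\in\Z^d$ and let $(\xi_k,\theta_k)\to(\xi,\theta)$. Write $U_k=U_{\xi_k}$.

A point that is wet for $(\xi,\theta)$ lies in a bounded well $Q$ of some depth $H<\theta$, at level $h$ say. If $|U_k-U|<\e$ on $\overline Q$ and $\e$ is small, then the well of $U_k$ at level $h-\e$ around this point lies in $Q$ and has depth at most $H$. So the point is wet for large $k$. By Fatou's lemma the flooded length of each fixed path is upper semicontinuous, and by the last formula in~\eqref{eq:fekete} so is $\fp$.

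Next let $y\notin Z$ and $y_k\to y$. We claim that $y_k$ is dry for $(\xi_k,\theta_k)$ if $k$ is large. For small $s>0$, the point $y'=y-s\nabla U(y)$ is dry for $(\xi,\theta)$, and $U(y')<U(y)$. Thus $y'$ is joined to a point $y''$ with $U(y'')<U(y)-\theta$ by a path in $\{U<U(y)\}$. For large $k$, the function $U_k$ decreases along the segment from $y_k$ to $y'$ and stays below $U_k(y_k)$ on this path. Also $U_k(y'')<U_k(y_k)-\theta_k$. This proves the claim.

Let $\phi$ be a calibration for $(\xi,\theta)$. By the claim and compactness modulo $\Z^d$, for large $k$ the set $\supp\nabla\phi$ is dry for $(\xi_k,\theta_k)$, and $|\nabla\phi|\le|\nabla U_k|$. Together with (a), this gives lower semicontinuity.

(c) The bound by $|\xi\cdot v|$ follows from~\eqref{eq:ell}, applied to $\pm v$. Choose points $y_j\in Z_j$ in a translation-invariant way. For all small $p$, the function $p\cdot y-\sum_j\zeta_j(y)\,p\cdot(y-y_j)$ is a calibration with slope $p$. So $\fp(\cdot,\xi)$ is a norm, and by (b) the constant $c$ is locally uniform in $\xi$. For large $|\xi|$ there are no lakes, by~\eqref{eq:wetgrad}, and $|\nabla U|\ge1$, so that $\fp(v,\xi)\ge|v|$.
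\end{proof}

\begin{remark}\label{rem:sharp}
The threshold $\theta_*$ is sharp for (c). If $\theta>\theta_*$, there are unbounded wells of depth at most $\theta$, or arbitrarily long chains of touching lakes. In both cases there are $\xi$ and points $y,y'$, arbitrarily far apart, with $\rho(y,y')=0$. These $\xi$ are bounded by~\eqref{eq:wetgrad}. So~\eqref{eq:fekete} gives $\inf_{\xi,\,|v|=1}\fp(v,\xi)=0$.
\end{remark}

\subsection{The rate functional and the main result}
Let $\mathscr G$ be the set of continuous curves $\Gamma=(\sx,\st):[0,1]\to\R^d\times[0,T]$ such that $\sx(0)=x_0$ and $\st$ is non-decreasing and onto. We use the Fr\'echet distance
\[
d_F(\Gamma,\Gamma')=\inf_\varphi\sup_s|\Gamma(s)-\Gamma'(\varphi(s))|,
\]
where $\varphi$ ranges over the increasing homeomorphisms of $[0,1]$. After identifying curves at distance zero, $\mathscr G$ is a separable metric space. We identify $X^n$ with its graph in $\mathscr G$.

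For a rectifiable curve, take a Lipschitz parametrization, put $\xi(s)=-\nabla E(\sx(s),\st(s))$, and define
\[
\cC_\theta(\Gamma):=\int_0^1\ell(\dot\sx(s),\xi(s))\,ds,\qquad
\Theta(\Gamma):=\operatorname{ess\,inf}D(\xi(\cdot))\ \text{ with respect to the measure }\dot\st\,ds .
\]
Neither depends on the parametrization. By the chain rule,
\begin{equation}\label{eq:EDB}
2\,\cC_\theta(\Gamma)=\int_0^1\fp(\dot\sx,\xi)\,ds+E(\sx(1),T)-E(x_0,0)-\int_0^1\partial_tE(\sx,\st)\,\dot\st\,ds .
\end{equation}

\begin{definition}
We set $\J(\Gamma):=\cC_\theta(\Gamma)$ if $\Gamma$ is rectifiable and $\Theta(\Gamma)\ge\theta$, and $\J(\Gamma):=+\infty$ otherwise. The \emph{stable set} is $\cS:=\{\xi:D(\xi)\ge\theta\}$.
\end{definition}

Thus $\J(\Gamma)=0$ if and only if $\Gamma$ is rectifiable and, for almost every $s$,
\begin{equation}\label{eq:limit}
\dot\st>0\ \Longrightarrow\ \xi\in\cS,\qquad\text{and}\qquad\fp(\dot\sx,\xi)=\xi\cdot\dot\sx .
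\end{equation}
These conditions are invariant under changes of the time scale of the loading, so they define a rate-independent system. It has genuine friction: by Proposition~\ref{prop:p}(c), $\dot\sx=0$ wherever $|\xi|<c$.

\begin{theorem}[Large deviations]\label{thm:main}
Assume~\eqref{eq:regime} and~\eqref{eq:ass}, with $0<\theta<\theta_*$.
\begin{itemize}
\item[(a)] The sublevel sets of $\J$ are compact, and for every closed $F\subset\mathscr G$,
\[
\limsup_{n\to\infty}\frac1{n\beta_n}\log\P(X^n\in F)\le-\inf_F\J .
\]
\item[(b)] For every open $O\subset\mathscr G$,
\[
\liminf_{n\to\infty}\frac1{n\beta_n}\log\P(X^n\in O)\ge-\inf\{\J(\Gamma):\ \Gamma\in O\text{ rectifiable},\ \Theta(\Gamma)>\theta\}.
\]
\item[(c)] There is a countable set $\mathcal N$, depending only on $w,E,x_0$ and $T$, such that for $\theta\notin\mathcal N$ the infimum in \textup{(b)} equals $\inf_O\J$. For these $\theta$, the sequence $X^n$ satisfies the large-deviations principle in $\mathscr G$ with speed $n\beta_n$ and good rate function $\J$.
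\end{itemize}
\end{theorem}

\begin{corollary}[The limit evolution]\label{cor:LLN}
For every $\theta\in(0,\theta_*)$, the set $\{\J=0\}$ is non-empty and compact. For each $\delta>0$ there is $c>0$ such that $\P\big(d_F(X^n,\{\J=0\})\ge\delta\big)\le e^{-cn\beta_n}$ for large $n$.
\end{corollary}

\begin{proof}
Part (a) with $F=\mathscr G$ gives $\inf\J=0$. A function with compact sublevel sets attains its infimum on every non-empty closed set. So $\{\J=0\}$ is non-empty, and $\J$ is bounded away from zero at distance at least $\delta$ from it. Now apply (a) again.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

If the process starts at time $\bar t$, then $Y_s:=nX^n_{\bar t+s/(n\tau)}$ solves
\begin{equation}\label{eq:micro}
dY_s=-\nabla V_s(Y_s)\,ds+\sqrt{2/\beta}\,dW_s,\qquad V_s(y)=w(y)+nE\Big(\frac yn,\bar t+\frac s{n\tau}\Big).
\end{equation}
We are free to add a function of $s$ to $V_s$. The drift is bounded uniformly in $n$, and the generator $L_s=\beta^{-1}e^{\beta V_s}\Div(e^{-\beta V_s}\nabla\,\cdot\,)$ is symmetric in $L^2(e^{-\beta V_s}dy)$.

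\subsection{Two functional inequalities}
Fix $\xi$. In this subsection $V$ is a smooth function with $|\nabla V-\nabla U|\le\e$ on $\R^d$, we write $d\pi=e^{-\beta V}dy$, and $f\in C_c^\infty(\R^d)$. The first lemma is a path argument in the style of Holley, Kusuoka and Stroock~\cite{HKS89}.

\begin{lemma}\label{lem:poincare}
Let $a>0$. Let $P$ be the set of dry points; if $a>D(\xi)$, we may also take $P=\R^d$. There are $\e,C>0$ such that for all $\beta>0$ and all $V$ and $f$ as above,
\[
\int_Pf^2\,d\pi\le Ce^{\beta a}\Big(\int|\nabla f|^2\,d\pi+e^{-\beta\theta}\int f^2\,d\pi\Big).
\]
\end{lemma}

\begin{proof}
For $y\in P$, the well $Q(y,U(y)+a)$ has depth larger than $\theta$. For dry $y$ this is the definition. If $a>D(\xi)$, it holds because this well has depth at least $a$ and is therefore unbounded.

So there is a polygonal path $\gamma$ from $y$ to a point $y'$, with $U<U(y)+a$ on $\gamma$ and $U(y')<U(y)+a-\theta$. Let $N$ be the $\delta$-neighbourhood of $\gamma$. For small $\delta$ and $\e$, the strict inequalities give
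\[
\sup_NV\le\inf_{B_\delta(y)}V+a,\qquad\sup_{B_\delta(y')}V\le\inf_{B_\delta(y)}V+a-\theta .
\]
Integrating $\nabla f$ along the translates $\gamma+h$, $|h|<\delta$, we find $\int_{B_\delta(y)}f^2\le C\int_N|\nabla f|^2+C\int_{B_\delta(y')}f^2$, with respect to Lebesgue measure. Hence
\[
\int_{B_\delta(y)}f^2\,d\pi\le Ce^{\beta a}\int_N|\nabla f|^2\,d\pi+Ce^{\beta(a-\theta)}\int_Nf^2\,d\pi .
\]
The same holds for all $\Z^d$-translates, with the same constants. Since $P$ is closed and periodic, it is covered by the translates of finitely many such balls. The corresponding sets $N$ have bounded overlap, and we conclude by summing.
\end{proof}

\begin{lemma}[Hardy inequality for the flooded landscape]\label{lem:hardy}
Let $\phi$ be a calibration. There are $\e,c>0$ such that for all large $\beta$, and all $V$ and $f$ as above,
\[
\frac{\beta^2}4\int|\nabla\phi|^2f^2\,d\pi\le\int|\nabla f|^2\,d\pi+e^{-\beta(\theta+c)}\int f^2\,d\pi .
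\]
\end{lemma}

\begin{proof}
Let $F$ be a Lipschitz vector field. Expanding $\int|\nabla f-\frac\beta2fF|^2d\pi\ge0$ and integrating by parts gives
\begin{equation}\label{eq:square}
\int|\nabla f|^2\,d\pi\ge\int\Big[\frac{\beta^2}4\big(2F\cdot\nabla V-|F|^2\big)-\frac\beta2\Div F\Big]f^2\,d\pi .
\end{equation}
We may assume that $G:=\supp\nabla\phi$ is non-empty. Choose $\delta>0$ such that the closed $\delta$-neighbourhood $G'$ of $G$ does not meet $Z$. Then $G'$ is dry, and $|\nabla U|\ge m>0$ on $G'$. With $\eta$ from the definition of a calibration, put $\kappa=\eta m/8$ and
\[
F=\zeta\nabla U,\qquad\zeta(y)=\big(e^{-\kappa\beta\dist(y,G)}-e^{-\kappa\beta\delta}\big)_+ .
\]
Then $0\le\zeta\le\one_{G'}$ and $|\nabla\zeta|\le\kappa\beta(\zeta+e^{-\kappa\beta\delta})\one_{G'}$. Using $2\zeta-\zeta^2\ge\zeta$, we bound the bracket in~\eqref{eq:square} from below by
\[
\frac{\beta^2}4\,\zeta|\nabla U|^2\Big(1-\frac{2\e+2\kappa}m-\frac C\beta\Big)-C\beta^2e^{-\kappa\beta\delta}\one_{G'} .
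\]
For $\e\le\kappa$ and large $\beta$, the factor in parentheses is at least $1-\eta$. On $G$ we have $\zeta=1-e^{-\kappa\beta\delta}$ and $|\nabla U|^2\ge(1-\eta)^{-2}|\nabla\phi|^2$. We estimate the term on $G'$ by Lemma~\ref{lem:poincare} with $a=\kappa\delta/2$, decreasing $\e$ if necessary. The result is
\[
\frac{1-e^{-\kappa\beta\delta}}{1-\eta}\,\frac{\beta^2}4\int|\nabla\phi|^2f^2\,d\pi\le\int|\nabla f|^2\,d\pi+C\beta^2e^{-\kappa\beta\delta/2}\Big(\int|\nabla f|^2\,d\pi+e^{-\beta\theta}\int f^2\,d\pi\Big).
\]
For large $\beta$ this implies the assertion with $c=\kappa\delta/4$.
\end{proof}

\subsection{One macroscopic step}
Start the process from $\bar x$ at time $\bar t\in[0,T]$. Let $\bar\xi=-\nabla E(\bar x,\bar t)$ and
\[
\sigma:=\inf\{t\ge\bar t:\ |X^n_t-\bar x|=r\}\wedge(\bar t+r)\wedge T .
\]

\begin{proposition}\label{prop:step}
For each $\eta\in(0,\theta)$ there is $r_0>0$ with the following property. For $r\le r_0$ and $K>0$, for all large $n$, and uniformly in $(\bar x,\bar t)$,
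\begin{align}
\label{eq:step1}&\E\exp\big(n\beta\,\ell(X^n_\sigma-\bar x,\bar\xi)\big)\le e^{n\beta\eta r},\\
\label{eq:step2}&\P(\sigma-\bar t>r^2)\le e^{-Kn\beta}\qquad\text{if }D(\bar\xi)\le\theta-\eta .
\end{align}
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $w$ and $E$. Terms $o(n\beta)$ are uniform in $(\bar x,\bar t)$ for fixed $r$.

\emph{Localization.} Let $\chi$ be a smooth cut-off, equal to $1$ on $B_1$ and supported in $B_2$. The process up to time $\sigma$ does not change if we replace $E$ by
\[
\widetilde E(x,t)=-\bar\xi\cdot(x-\bar x)+\chi\Big(\frac{x-\bar x}r\Big)\big[E(x,t)-E(\bar x,t)+\bar\xi\cdot(x-\bar x)\big].
\]
After this replacement, with $\bar y=n\bar x$, we have on $\R^d$, for $s\le2n\tau r$,
\begin{equation}\label{eq:loc}
|V_s(y)+\bar\xi\cdot(y-\bar y)|\le C+Cnr^2,\qquad|\nabla V_s-\nabla U_{\bar\xi}|\le Cr,\qquad|\partial_sV_s|\le Cr/\tau .
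\end{equation}

Let $v_1,\dots,v_J$ be an $\eta$-net of the closed unit ball. For each $\xi$ and $j$, Proposition~\ref{prop:p}(a) gives a calibration for $\xi$ with slope $p$ such that $p\cdot v_j\ge\fp(v_j,\xi)-\eta$. We cover the compact set $\{|\xi|\le\|\nabla E\|_\infty\}$ by finitely many small balls and use the continuity of $\fp$. This gives $r_0\le\eta$ and a finite family of calibrations such that, for $r\le r_0$ and any $(\bar x,\bar t)$ and $j$, some member $\phi$ of the family has
\[
p\cdot v_j\ge\fp(v_j,\bar\xi)-2\eta
\]
and satisfies Lemma~\ref{lem:hardy} with $V=V_s$ for all $s\le2n\tau r$. Its slope is the mean of $\nabla\phi$, so $|p|\le C$. We normalize $\phi$ so that $\phi(y)-p\cdot(y-\bar y)$ is bounded uniformly in $\bar y$.

\emph{The weighted estimate.} Let $1\le S\le2n\tau r$. Let $B$ be a ball, and $B'$ the concentric ball with radius larger by $1$. Choose a smooth $g$ with $\one_B\le g\le\one_{B'}$. The function $u(s,y)=\E[g(Y_S)\mid Y_s=y]$ solves $\partial_su+L_su=0$. It has Gaussian decay in $y$, as do its derivatives, which justifies the following calculation. Put $f=ue^{-\beta\phi/2}$ and $N(s)=\int f^2e^{-\beta V_s}dy$. Since $\nabla u\cdot\nabla(ue^{-\beta\phi})=|\nabla f|^2-\frac{\beta^2}4|\nabla\phi|^2f^2$,
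\begin{equation}\label{eq:Nprime}
N'(s)=\frac2\beta\int\Big(|\nabla f|^2-\frac{\beta^2}4|\nabla\phi|^2f^2\Big)e^{-\beta V_s}dy-\beta\int\partial_sV_s\,f^2e^{-\beta V_s}dy .
\end{equation}
By Lemma~\ref{lem:hardy} and~\eqref{eq:loc}, $N'\ge-\big(e^{-\beta(\theta+c)}+C\beta r/\tau\big)N$. Since $\tau e^{-\beta(\theta+c)}\to0$, it follows that
\[
N(1)\le e^{Cn\beta r^2+o(n\beta)}N(S).
\]
On the time interval $[0,1]$, Girsanov's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:point}
u(0,\bar y)^2\le e^{C\beta}\int u(1,y)^2e^{-\beta|y-\bar y|^2/4}\,dy\le e^{Cn\beta r^2+o(n\beta)}N(1).
\end{equation}
The second inequality holds because $(\phi+V_1)(y)\le C|y-\bar y|+Cnr^2+O(1)$. Using~\eqref{eq:loc} once more in $N(S)$, we obtain
\begin{equation}\label{eq:transition}
\P(Y_S\in B)^2\le e^{Cn\beta r^2+o(n\beta)}\int_{B'}e^{-\beta(p-\bar\xi)\cdot(y-\bar y)}\,dy .
\end{equation}

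\emph{Proof of~\eqref{eq:step1}.} Suppose that $|X^n_\sigma-\bar x-rv_j|\le\eta r$. With conditional probability at least $1/2$, the process $Y$ moves less than $C$ during the next unit of microscopic time. It then lies in $B=B_{n\eta r+C}(\bar y+nrv_j)$ at some integer time $S\in[1,n\tau r+1]$. There are only $e^{o(n\beta)}$ such times. By~\eqref{eq:transition} and $r\le\eta$,
\[
\P\big(|X^n_\sigma-\bar x-rv_j|\le\eta r\big)\le\exp\big(-n\beta r\,[\ell(v_j,\bar\xi)-C\eta]+o(n\beta)\big).
\]
On this event $\ell(X^n_\sigma-\bar x,\bar\xi)\le r[\ell(v_j,\bar\xi)+C\eta]$. Summing over $j$ gives~\eqref{eq:step1} with $C\eta$ in place of $\eta$, which suffices since $\eta$ is arbitrary.

\emph{Proof of~\eqref{eq:step2}.} The set of $\xi$ with $|\xi|\le\|\nabla E\|_\infty$ and $D(\xi)\le\theta-\eta$ is compact, by Lemma~\ref{lem:lakes}(c). Apply Lemma~\ref{lem:poincare} with $P=\R^d$ and $a=\theta-\eta/2$, use a finite covering, and absorb the last term. For small $r_0$ and large $n$ we get
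\[
\int|\nabla f|^2e^{-\beta V_s}dy\ge c\,e^{-\beta a}\int f^2e^{-\beta V_s}dy .
\]
Now take $\phi=0$, $S=n\tau r^2$ and $B=B_{nr}(\bar y)$. Then $N(S)\le e^{Cn\beta}$, and~\eqref{eq:Nprime} and~\eqref{eq:point} yield
\[
\P(\sigma-\bar t>r^2)^2\le\P(Y_S\in B)^2\le\exp\big(Cn\beta-c\,nr^2\beta^{-1}\tau e^{-\beta a}\big).
\]
Since $\tau e^{-\beta a}\ge e^{\beta\eta/4}$ for large $n$, this proves~\eqref{eq:step2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
\emph{Compactness.} For rectifiable $\Gamma$, let $\mathcal U(\Gamma)=\int_0^1(\theta-D(\xi))_+\,\dot\st\,ds$. Then $\Theta(\Gamma)\ge\theta$ if and only if $\mathcal U(\Gamma)=0$.

Consider a sequence of curves of bounded length, parametrized with constant speed. A subsequence converges uniformly, with derivatives converging weakly-$*$ in $L^\infty$. Along it $\mathcal U$ converges, by Lemma~\ref{lem:lakes}(c). The functional $\cC_\theta$ is lower semicontinuous along it, because $\ell$ is continuous and convex in $v$. By~\eqref{eq:EDB}, Proposition~\ref{prop:p}(c) and $E\ge0$, the length of $\Gamma$ is at most $C(1+\cC_\theta(\Gamma))$. Hence the sublevel sets of $\J$ are compact.

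The same argument shows the following, for given $\lambda,\delta,L>0$. If $\kappa>0$ is small, every curve $\Pi$ with
\begin{equation}\label{eq:almost}
\operatorname{length}(\Pi)\le2L,\qquad\cC_\theta(\Pi)\le\lambda+\kappa,\qquad\mathcal U(\Pi)\le\kappa
\end{equation}
lies within distance $\delta$ of some curve with $\J\le\lambda$.

\emph{The skeleton.} Iterate the stopping time $\sigma$, starting from $(x_0,0)$. This gives times $t_j$, points $x_j=X^n_{t_j}$ and forces $\xi_j=-\nabla E(x_j,t_j)$. Let $\nu$ be the first index with $t_\nu=T$, and let $\Pi$ be the polygon through $(x_j,t_j)_{j\le\nu}$. Then $d_F(X^n,\Pi)\le3r$. Write $\Delta_j=x_{j+1}-x_j$ and $\ell_j=\ell(\Delta_j,\xi_j)$.

By~\eqref{eq:step1} and the strong Markov property, $k\mapsto\exp\big(n\beta\sum_{j<k}(\ell_j-\eta r)\big)$ is a supermartingale. So, outside an event of probability at most $e^{-n\beta\lambda}$,
\begin{equation}\label{eq:super}
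\sum_{j<\nu}\ell_j\le\lambda+\eta\nu r .
\end{equation}
Every step except the last has $|\Delta_j|=r$ or $t_{j+1}-t_j=r$, so $\sum|\Delta_j|\ge(\nu-1)r-T$. By Taylor's formula and $E\ge0$, we also have $-\sum\xi_j\cdot\Delta_j\ge-C-C\nu r^2$. Proposition~\ref{prop:p}(c) therefore gives
\[
2\sum_{j<\nu}\ell_j\ge c\,\nu r-C-C\nu r^2 .
\]
For small $\eta$ and $r$, the bound~\eqref{eq:super} thus implies $\nu r\le L$, where $L=C(1+\lambda)$ does not depend on $\eta$ or $r$.

Next use~\eqref{eq:step2} with $K=\lambda+1$. Outside a further event of probability at most $e^{-n\beta\lambda}$, every step with $j<L/r$ and $D(\xi_j)\le\theta-\eta$ lasts at most $r^2$. Outside both events,
\[
\operatorname{length}(\Pi)\le2L,\qquad\cC_\theta(\Pi)\le\lambda+L\eta+L\,\omega(r),\qquad\mathcal U(\Pi)\le T(\eta+Cr)+\theta Lr .
\]
Here $\omega(r)\to0$ as $r\to0$, by the continuity of $\ell$. Choosing first $\eta$ and then $r$ small, we obtain~\eqref{eq:almost} and $3r\le\delta$. Hence, for large $n$,
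\[
\P\big(d_F(X^n,\{\J\le\lambda\})>2\delta\big)\le2e^{-n\beta\lambda}.
\]
If $F$ is closed and $\lambda<\inf_F\J$, then $F$ has positive distance from the compact set $\{\J\le\lambda\}$. The upper bound follows. \qed

\section{The Lower Bound}\label{sec:lower}

Fix $\xi$. We call $(z,\bar t)\in\Z^d\times[0,\infty)$ an \emph{$\e$-frame} if $|\nabla E(z/n,\bar t)+\xi|\le\e$. In such a frame we consider $Y_s=nX^n_{\bar t+s/(n\tau)}-z$. It solves the equation in~\eqref{eq:micro} with
\[
V_s(y)=w(y)+n\big[E\big(\tfrac{z+y}n,t\big)-E\big(\tfrac zn,t\big)\big],\qquad t=\bar t+\tfrac s{n\tau}.
\]
On any fixed ball, for large $n$ and $s\le\sqrt n\,\tau$, we have
\begin{equation}\label{eq:frame}
|\nabla V_s-\nabla U|\le2\e,\qquad|V_s-U|\le C\e,\qquad\int_0^{\sqrt n\tau}\sup|\partial_sV_s|\,ds\le\frac C{\sqrt n}\le\e .
\end{equation}
All estimates in this section are uniform over $\e$-frames.

\subsection{Microscopic estimates}
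The first lemma is the Freidlin--Wentzell lower bound, with a measurable target.

\begin{lemma}\label{lem:steer}
Let $S>0$, let $\gamma:[0,S]\to\R^d$ be Lipschitz, and put $I(\gamma)=\frac14\int_0^S|\dot\gamma+\nabla U(\gamma)|^2ds$. There is $C$ such that the following holds for $\delta,\e\in(0,1)$ and large $n$. If $|y-\gamma(0)|\le\delta$, and $G\subset B_\delta(\gamma(S))$ is a Borel set with $|G|\ge\frac12|B_\delta|$, then
\[
\P_y\big(Y_S\in G,\ \sup_{s\le S}|Y_s-\gamma(s)|\le2\delta\big)\ge e^{-\beta(I(\gamma)+C\delta+C\e)} .
\]
\end{lemma}

\begin{proof}
For $y'\in B_\delta(\gamma(S))$, add an affine function to $\gamma$ to obtain a path $\gamma'$ from $y$ to $y'$. Let $\mathbb Q_{y'}$ be the law of $\gamma'+\sqrt{2/\beta}\,W$. The average of $\mathbb Q_{y'}(Y_S\in G)$ over $y'$ is at least $\frac12-o(1)$, uniformly in $G$. So for some $y'$ the event in the lemma has $\mathbb Q_{y'}$-probability at least $\frac13$. By Girsanov's formula,
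\[
\log\frac{d\P_y}{d\mathbb Q_{y'}}=-\frac\beta4\int_0^S|\dot\gamma'+\nabla V_s(Y_s)|^2ds-\sqrt{\frac\beta2}\int_0^S(\dot\gamma'+\nabla V_s(Y_s))\cdot dW_s .
\]
On the event, the first term is at least $-\beta(I(\gamma)+C\delta+C\e)$. The second is $O(\sqrt\beta)$ in $L^2(\mathbb Q_{y'})$. Chebyshev's inequality concludes the proof.
\end{proof}

On exponentially long time intervals, the variation of $V_s$ is too large to be removed by a change of measure. We use an energy estimate instead.

\begin{lemma}\label{lem:energy}
Let $\cO$ be a bounded open set with smooth boundary, and let $\sigma$ be the exit time from $\cO$. Let $g$ and $\psi$ be smooth, with $g$ locally constant near $\partial\cO$ and $\psi=g$ on $\partial\cO$. For $S\le\sqrt n\,\tau$ put $u_0(y)=\E_y\,g(Y_{S\wedge\sigma})$. Then, for large $n$ and with $C=C(\cO)$,
\[
\int_\cO\Big((u_0-\psi)^2+\frac S\beta|\nabla u_0|^2\Big)e^{-\beta U}dy\le e^{C\e\beta}\int_\cO\Big((g-\psi)^2+\frac S\beta|\nabla\psi|^2\Big)e^{-\beta U}dy .
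\]
\end{lemma}

\begin{proof}
We have $u_0=u(0,\cdot)$, where $u$ is the smooth solution of $\partial_su+L_su=0$ in $\cO$ with $u=g$ at time $S$ and on $\partial\cO$. Write
\[
\|f\|_s^2=\int_\cO f^2e^{-\beta V_s}dy,\qquad\cD_s(f)=\beta^{-1}\|\nabla f\|_s^2,\qquad m(s)=\beta\sup_\cO|\partial_sV_s| .
\]
Both $u-\psi$ and $\partial_su$ vanish on $\partial\cO$. Integration by parts therefore gives
\[
\frac d{ds}\|u-\psi\|_s^2\ge\cD_s(u)-\cD_s(\psi)-m\|u-\psi\|_s^2,\qquad
\frac d{ds}\cD_s(u)\ge2\|\partial_su\|_s^2-m\,\cD_s(u).
\]
Let $M(s)=\int_0^sm$, which is at most $\e\beta$ by~\eqref{eq:frame}. The second inequality gives $e^{M(s)}\cD_s(u(s))\ge\cD_0(u_0)$. Multiply the first by $e^M$ and integrate, to find
\[
\|u_0-\psi\|_0^2+S\,\cD_0(u_0)\le e^{\e\beta}\Big(\|g-\psi\|_S^2+\int_0^S\cD_s(\psi)\,ds\Big).
\]
By~\eqref{eq:frame}, replacing $V_s$ by $U$ costs a factor $e^{C\e\beta}$.
\end{proof}

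\begin{lemma}\label{lem:well}
Let $Q$ be a bounded well of depth $H$, and let $\Omega$ be an open ball containing $\overline Q$. In each of the following cases, for every sufficiently small $\delta$ there is $\e>0$ such that, for large $n$, the stated event has $\P_y$-probability at least $\frac12$ for at least half of the points $y\in B_\delta(a)$, in the sense of Lebesgue measure.
\begin{itemize}
\item[(a)] \textup{(Crossing)} $H<\theta$ and $a,b\in Q$. The event is that $Y$ reaches $\overline{B_\delta(b)}$ by time $e^{\beta H}$, before leaving $\Omega$.
\item[(b)] \textup{(Trapping)} $0<H'<H$, and $a$ minimizes $U$ on $Q$. The event is that $Y$ stays in $\Omega$ up to time $e^{\beta H'}\wedge\sqrt n\,\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Add a constant to $U$ so that $Q$ has level $0$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\frac12,\infty)$. For $\kappa>0$, put $\psi=\chi(U/\kappa)$ on $Q$ and $\psi=1$ elsewhere. This function is smooth, and $\int|\nabla\psi|^2e^{-\beta U}dy\le Ce^{\beta\kappa}$. In both cases we apply Lemma~\ref{lem:energy} with $0\le g\le1$ and with $g(Y_{S\wedge\sigma})=1$ whenever the event fails. It is then enough to show that $\int_{B_\delta(a)}u_0^2\,dy\to0$.

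(a) Choose a smooth connected open set $N$ with $a,b\in N$ and $\overline N\subset Q$, and choose $\kappa$ with $U\le-3\kappa$ on $N$. Let $\delta$ be so small that $B_\delta(a)\cup B_\delta(b)\subset N$. Take $S=e^{\beta H}$ and $\cO=\Omega\setminus\overline{B_{\delta/2}(b)}$. Let $g$ vanish near $\overline{B_{\delta/2}(b)}$ and equal $1$ outside $B_\delta(b)$.

Since $g=\psi$ outside $Q$, we have $\int(g-\psi)^2e^{-\beta U}dy\le CS$. Extend $u_0$ by zero to $\overline{B_{\delta/2}(b)}$. Lemma~\ref{lem:energy} gives
\[
e^{3\kappa\beta}\int_N|\nabla u_0|^2dy\le Ce^{C\e\beta}(\beta+e^{\kappa\beta}).
\]
For small $\e$, therefore, $\int_N|\nabla u_0|^2dy\to0$. Since $u_0$ vanishes on a fixed ball in $N$, the Poincar\'e inequality gives $\int_Nu_0^2\,dy\to0$.

(b) Take $3\kappa<H-H'$, and $\delta$ such that $B_\delta(a)\subset Q$ and $U\le-H+\kappa$ on $B_\delta(a)$. Then $\psi=0$ on $B_\delta(a)$. With $\cO=\Omega$, $g=\psi$ and $S=e^{\beta H'}\wedge\sqrt n\,\tau$, Lemma~\ref{lem:energy} gives
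\[
\int_{B_\delta(a)}u_0^2\,dy\le Ce^{\beta(H'-H+2\kappa+C\e)} .
\]
This tends to zero if $\e$ is small.
\end{proof}

\subsection{Waiting and moving}

\begin{proposition}[Waiting]\label{prop:wait}
Let $0<H'<D(\xi)$ and $S_0=e^{\beta H'}\wedge\sqrt n\,\tau$. There are $\e,C>0$ such that the following holds for large $n$. Let $S\ge1$, and suppose that $|\nabla E(\bar x,t)+\xi|\le\e$ for $t\in[\bar t,\bar t+S/(n\tau)]$. Then the process started from $(\bar x,\bar t)$ stays within $C/n$ of $\bar x$ during this interval with probability at least
\[
\exp\big(-C\beta(1+S/S_0)\big).
\]
\end{proposition}

\begin{proof}
Take a bounded well $Q$ of depth larger than $H'$, and a ball $\Omega$ containing $\overline Q$ and $[-1,1]^d$. Take $a$ and $\delta$ from Lemma~\ref{lem:well}(b). We use frames $(z,t)$ with $z$ a lattice point nearest to $n\bar x$; they are $2\e$-frames for large $n$.

Divide $[0,S]$ into $\lceil S/S_0\rceil$ equal blocks, whose length lies in $[1,S_0]$. Suppose that $Y\in\Omega$ at the start of a block. Apply Lemma~\ref{lem:steer} to the straight paths of duration $1$ that join the points of a finite $\delta$-net of $\Omega$ to $a$. With probability at least $e^{-C\beta}$, after one time unit $Y$ lies in the good half of $B_\delta(a)$ given by Lemma~\ref{lem:well}(b) for the frame at that time, and it has stayed within bounded distance of $\Omega$. It then remains in $\Omega$ for the rest of the block with probability at least $\frac12$. The Markov property gives the result.
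\end{proof}

\begin{proposition}[Moving]\label{prop:move}
For $\xi\in\R^d$, $z\in\Z^d\setminus\{0\}$ and $\eta>0$ there is $\e>0$ with the following property. Let $r>0$, and suppose that $|\nabla E(\cdot,t)+\xi|<\e$ on the segment $[x,x+rz]$. Then there are $C$ and deterministic durations $d_n\downarrow0$ such that, for any $(x_n,t_n)\to(x,t)$ and large $n$, the process started from $(x_n,t_n)$ stays within $C/n$ of $[x_n,x_n+rz]$ during $[t_n,t_n+d_n]$, and ends within $C/n$ of $x_n+rz$, with probability at least
\[
\exp\big(-n\beta r\,[\ell(z,\xi)+\eta]\big).
\]
Here $d_n\downarrow0$ means only that $d_n>0$ and $d_n\to0$.
\end{proposition}

\begin{proof}
\emph{Choice of a route.} By~\eqref{eq:ell} there are an integer $k\ge1$ and a Lipschitz path $\gamma$ from $0$ to $kz$ with
\[
\frac12\int\one_{\{\gamma\notin\L\}}\big(|\nabla U||\dot\gamma|+\nabla U\cdot\dot\gamma\big)\,ds<k\,[\ell(z,\xi)+\eta/3].
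\]
The integrand is non-negative, and $\gamma$ meets only finitely many lakes. Follow $\gamma$ until it first enters a lake, skip to its last visit to the closure of that lake, and repeat. This leaves finitely many, possibly trivial, arcs whose interiors are dry. Prolong them slightly, so that they have positive length and so that the end of each arc and the start of the next lie inside the same lake.

Now traverse each arc with speed $|\dot\gamma|=|\nabla U|+\kappa$, where $\kappa>0$ is small. At this speed
\[
\tfrac14|\dot\gamma+\nabla U|^2\le\tfrac12\big(|\nabla U||\dot\gamma|+\nabla U\cdot\dot\gamma\big)+\tfrac\kappa2|\dot\gamma| .
\]
We obtain Lipschitz paths $\gamma_0,\dots,\gamma_m$ of finite duration such that $\gamma_0$ starts at $0$, $\gamma_m$ ends at $kz$, and
\[
\sum_iI(\gamma_i)<k\,[\ell(z,\xi)+\eta/3].
\]
By Lemma~\ref{lem:lakes}(b), the end of $\gamma_{i-1}$ and the start of $\gamma_i$ lie in a common bounded well $Q_i$ of depth less than $\theta\wedge D(\xi)$. Let $H$ be the largest of these depths, with $H=0$ if $m=0$.

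\emph{One period.} Start anywhere in $B_\delta(0)$. By Lemma~\ref{lem:steer}, follow $\gamma_0$ into the good half of a ball given by Lemma~\ref{lem:well}(a). Cross $Q_1$ to the closed $\delta$-ball around the start of $\gamma_1$, follow $\gamma_1$, and so on. Choose first $\delta$ and then $\e$ small, and use the strong Markov property. With probability at least
\[
\exp\big(-\beta k\,[\ell(z,\xi)+2\eta/3]\big),
\]
the process reaches $B_\delta(kz)$ within time $Ce^{\beta H}$, without leaving a fixed ball.

\emph{Repetition.} First move to the $\delta$-ball around a lattice point nearest to $nx_n$. This takes one time unit and has probability at least $e^{-C\beta}$. Then perform $\lfloor nr/k\rfloor$ periods. The total microscopic time is at most $Cne^{\beta H}$, which is $o(n\tau)$. So all frames that occur are $\e$-frames for large $n$.

If $m=0$, the total time is deterministic and we are done. If $m\ge1$, we make it deterministic by waiting at the final position until microscopic time $S_n=Cne^{\beta H}+1$, and we put $d_n=S_n/(n\tau)$. For this we apply Proposition~\ref{prop:wait} with $H<H'<\theta\wedge D(\xi)$, having taken $\e$ small enough. Here $S_0=e^{\beta H'}$, so that $S_n/S_0=o(n)$, and the waiting costs a factor $e^{-o(n\beta)}$.
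\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b) and (c)}
\begin{proof}[Proof of \textup{(b)}]
Let $\Gamma\in O$ be rectifiable, with $\Theta(\Gamma)>\theta$. Choose $\theta'$ with $\theta<\theta'<\Theta(\Gamma)\wedge\theta_*$.

\emph{Reduction to a staircase.} Cut $\Gamma$ into arcs of small diameter, at points $(x_j,t_j)$. Replace the $j$-th arc by waiting at $x_j$ from $t_j$ to $t_{j+1}$, followed by the straight segment from $x_j$ to $x_{j+1}$ at time $t_{j+1}$.

If $t_{j+1}>t_j$, the arc contains a point where $D(-\nabla E)\ge\theta'$. By Lemma~\ref{lem:lakes}(c), $D(-\nabla E)>\theta$ on the whole waiting piece, once the arcs are small. Since $\ell$ is continuous and sublinear in $v$, the cost $\cC_\theta$ of the staircase is at most $\cC_\theta(\Gamma)+o(1)$ as the diameters of the arcs tend to zero. After a further small perturbation, all $x_j-x_0$ have rational coordinates. It therefore suffices to show, for such a staircase $\Sigma$ and any $\delta>0$, that
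\begin{equation}\label{eq:stair}
\liminf_{n\to\infty}\frac1{n\beta}\log\P\big(d_F(X^n,\Sigma)<\delta\big)\ge-\cC_\theta(\Sigma).
\end{equation}

\emph{Following the staircase.} Fix $\eta>0$. Each moving segment of $\Sigma$ has a direction $z\in\Z^d$. By compactness we can subdivide $\Sigma$ into finitely many pieces of diameter less than $\delta/2$, with the following properties.
\begin{itemize}
\item On each moving piece, Proposition~\ref{prop:move} applies with some $\xi$, and $\ell(z,-\nabla E)$ differs from $\ell(z,\xi)$ by at most $\eta$.
\item On a neighbourhood of each waiting piece, the force condition of Proposition~\ref{prop:wait} holds with some $\xi$ and some $H'\in(\theta,D(\xi))$.
\end{itemize}
Allot to each moving piece its duration $d_n$. Allot to each waiting piece its duration in $\Sigma$, and shorten one of them by $o(1)$ so that the total is $T$.

A waiting piece has microscopic duration $S\le n\tau T$, so
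\[
S/S_0\le nT\tau e^{-\beta H'}+T\sqrt n=o(n).
\]
It therefore costs only a factor $e^{-o(n\beta)}$. By the Markov property, all pieces are carried out in succession with probability at least
\[
\exp\big(-n\beta\,[\cC_\theta(\Sigma)+C_\Sigma\,\eta+o(1)]\big),
\]
where $C_\Sigma$ does not depend on $\eta$. On this event, the graph of $X^n$ stays within $o(1)$ of each piece during the allotted interval. Hence $d_F(X^n,\Sigma)\le\delta/2+o(1)$. Letting $\eta\to0$ proves~\eqref{eq:stair}.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
For rectifiable $\Gamma$, the function $\vartheta\mapsto\cC_\vartheta(\Gamma)$ is continuous on $(0,\theta_*)$, by Proposition~\ref{prop:p}(b). Give the set of rectifiable curves the topology induced by the map
\[
\Gamma\mapsto\big(\Gamma,\ \vartheta\mapsto\cC_\vartheta(\Gamma)\big)\in\mathscr G\times C((0,\theta_*)),
\]
with locally uniform convergence in the second factor. The target is separable and metrizable, so this topology has a countable base $(O_i)$. Neither the base nor the function $\Theta$ depends on $\theta$. Put
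\[
\mathcal N:=\Big\{\sup_{O_i}\Theta:\ i\in\mathbb N\Big\}.
\]
Let $\theta\notin\mathcal N$ and $\J(\Gamma)<\infty$. Every $O_i$ that contains $\Gamma$ has $\sup_{O_i}\Theta\ge\theta$, and hence $\sup_{O_i}\Theta>\theta$. So there are $\Gamma_k\to\Gamma$ in $\mathscr G$ with $\Theta(\Gamma_k)>\theta$ and $\cC_\theta(\Gamma_k)\to\cC_\theta(\Gamma)$. This proves (c).
\end{proof}

\section{The Friction Law}\label{sec:examples}

\subsection{One dimension and separable potentials}
Let $w(y)=\sum_iw_i(y_i)$, where each $w_i$ satisfies~\eqref{eq:ass} in dimension one, and let $0<\theta<\min_i\osc w_i$. Define the positive numbers
\[
A_i^\pm:=\max_{y<y'}\frac{\pm(w_i(y')-w_i(y))-\theta}{y'-y},
\]
and put
\[
K:=\prod_i[-A_i^-,A_i^+],\qquad\Psi(v):=\max_{\zeta\in K}\zeta\cdot v=\sum_i\big(A_i^+(v_i)_++A_i^-(v_i)_-\big).
\]

\begin{theorem}[Dry friction]\label{thm:sep}
In this setting $\theta<\theta_*$ and $\cS=K$.
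\begin{itemize}
\item[(a)] Every curve with $\J=0$ satisfies, almost everywhere and for each $i$,
\begin{equation}\label{eq:flow}
\dot\st>0\Rightarrow\xi\in K,\qquad\dot\sx_i>0\Rightarrow\xi_i\ge A_i^+,\qquad\dot\sx_i<0\Rightarrow\xi_i\le-A_i^- .
\end{equation}
For $d=1$, conversely, every rectifiable curve that satisfies~\eqref{eq:flow} has $\J=0$.
\item[(b)] Suppose that $\nabla^2E$ is positive definite and $-\nabla E(x_0,0)\in K$. Then~\eqref{eq:RI} has a unique Lipschitz solution $x$ with $x(0)=x_0$. For each $\delta>0$ there is $c>0$ such that, for large $n$,
\[
\P\Big(\sup_{t\le T}|X^n_t-x(t)|\ge\delta\Big)\le e^{-cn\beta_n}.
\]
\end{itemize}
\end{theorem}

For $d=1$, the conditions~\eqref{eq:flow} describe the parametrized Balanced Viscosity solutions of~\eqref{eq:RI} in the sense of~\cite{MRS12}.

\begin{proof}
\emph{One dimension.} An unbounded well of depth at most $\theta$ would force $\xi=0$ and $\osc w\le\theta$. So Lemma~\ref{lem:lakes}(b) applies. If $\overline\L$ contained an interval of length $1$, it would be all of $\R$, and $\widehat U$ would be constant. This again forces $\xi=0$ and $\osc w\le\theta$. Thus the components of $\overline\L$ have length less than $1$.

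We have $D(0)=\osc w$. For $\xi>0$ we have $D(\xi)=\max_{y\le y'}(U(y')-U(y))$, and this is at least $\theta$ if and only if $\xi\le A^+$. By symmetry, $\cS=[-A^-,A^+]$.

By~\eqref{eq:chain} and~\eqref{eq:ell}, $\ell(1,\xi)$ is the total rise of $\widehat U$ over one period. If it vanishes, then $U(y')-U(y)\le\theta$ for all $y<y'$, because $0\le\widehat U-U\le\theta$. This means that $\xi\ge A^+$. Conversely, if $\xi\ge A^+$, all bounded wells have depth at most $\theta$. Every point with $U'>0$ lies in a bounded well and is therefore wet, so that $\ell(1,\xi)=0$. The same argument applies to $\ell(-1,\xi)$, and this proves (a) for $d=1$.

\emph{Higher dimensions.} Write $U=\sum_iU_i(y_i)$, and use the index $i$ for the objects associated with $U_i$. Restricting a well to a coordinate line shows that $\L\subset\prod_i\L_i$. Hence $\theta_*\ge\min_i\osc w_i$.

Restricting a bounded well to the coordinate lines through its lowest point gives $D(\xi)\le\min_iD_i(\xi_i)$. Conversely, a product of bounded wells of depths $H_i$ contains a well of depth $\min_iH_i$. So $D=\min_iD_i$ and $\cS=K$.

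If $\gamma_i\notin\L_i$, then $\gamma\notin\L$. Also $|\nabla U||\dot\gamma|\ge\sum_i|U_i'\dot\gamma_i|$. By~\eqref{eq:ell} it follows that $\ell(v,\xi)\ge\sum_i\ell_i(v_i,\xi_i)$. Now~\eqref{eq:flow} follows from the one-dimensional case.

\emph{The convex case.} Let $\J(\sx,\st)=0$. By~\eqref{eq:flow}, $\xi\cdot\dot\sx\ge\Psi(\dot\sx)$. Suppose that $\xi(s_0)\in K$ and $\xi\notin K$ on $(s_0,s_1]$. Then $\st$ equals a constant $t$ on this interval, so $\sx(s_1)\ne\sx(s_0)$, and
\[
E(\sx(s_0),t)-E(\sx(s_1),t)\ge\Psi\big(\sx(s_1)-\sx(s_0)\big)\ge\xi(s_0)\cdot\big(\sx(s_1)-\sx(s_0)\big).
\]
This contradicts strict convexity. Hence $\xi\in K$ for all $s$, and $\xi\cdot\dot\sx=\Psi(\dot\sx)$ almost everywhere.

In particular, for almost every $s$, the function $s'\mapsto\xi(s')\cdot\dot\sx(s)$ is maximal at $s'=s$. So $\dot\xi\cdot\dot\sx=0$, that is,
\[
\dot\sx\cdot\nabla^2E\,\dot\sx=-\dot\st\;\partial_t\nabla E\cdot\dot\sx .
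\]
Thus $|\dot\sx|\le C\dot\st$, and the curve is the graph of a Lipschitz solution of~\eqref{eq:RI}.

Uniqueness follows as in Mielke and Theil~\cite{MT04}. For two Lipschitz solutions $x,x'$, the quantity $\mu=(\nabla E(x,t)-\nabla E(x',t))\cdot(x-x')$ is comparable to $|x-x'|^2$. By Taylor's formula and the monotonicity of $\partial\Psi$,
\[
\dot\mu\le2\big(\nabla E(x,t)-\nabla E(x',t)\big)\cdot(\dot x-\dot x')+C|x-x'|^2\le C\mu .
\]
Corollary~\ref{cor:LLN} now gives existence and convergence, since Fr\'echet convergence of graphs to the graph of a continuous function is uniform convergence.
\end{proof}

\begin{remark}
Let $d=1$, and suppose that $w'$ has a unique maximum point $y_0$ modulo $1$, with $w'''(y_0)=-\kappa<0$. The largest mean of $w'$ over an interval of small length $L$ is $\max w'-\kappa L^2/24+o(L^2)$. Optimizing over $L$ gives
\[
A^+=\max w'-\big(\tfrac9{32}\kappa\big)^{1/3}\theta^{2/3}+o(\theta^{2/3})\qquad\text{as }\theta\to0 .
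\]
Since $\theta$ is temperature times the logarithm of the loading time, this is the two-thirds law known in the physics of atomic friction~\cite{SDG01}.
\end{remark}

\begin{remark}
Let $d=1$, and suppose that $U_\xi$ has one local minimum per period, with barriers $\Delta_\pm(\xi)$ to the right and to the left. Then
\[
\fp(v,\xi)=|v|\,\big(\Delta_++\Delta_--2\min\{\theta,\Delta_+,\Delta_-\}\big).
\]
If the barriers are replaced by the linear approximation $\osc w\mp\xi/2$, this becomes $|v|\,(A\vee|\xi|)$ with $A=2(\osc w-\theta)$. That is the contact potential of~\cite{BP16}, up to normalization. The exact formula shows how it must be corrected for the diffusion.
\end{remark}

\subsection{A non-convex elastic domain}
For~\eqref{eq:RI}, the set of forces at which the system can rest is $\partial\Psi(0)$, which is convex. For~\eqref{eq:limit} this set is $\cS$. The next example is a particle on a winding track, where a transverse force increases the friction along the track.

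\begin{proposition}\label{prop:nonconvex}
Let $d=2$, $0<\theta<2$, and
\[
w(y)=\cos2\pi(y_1-\sin2\pi y_2)+\cos2\pi y_2 .
\]
Then $w$ satisfies~\eqref{eq:ass}, $\theta<\theta_*$, and
\[
\cS=\Big\{\xi:\ |\xi_1|\le A(1),\ |\xi_2|\le A\big(\sqrt{1+\xi_1^2}\,\big)\Big\},\qquad A(b):=\max_{L>0}\frac{2b|\sin\pi L|-\theta}L .
\]
This set is not convex.
\end{proposition}

\begin{proof}
Put $u=y_1-\sin2\pi y_2$. The map $y\mapsto(u,y_2)$ is a bi-Lipschitz diffeomorphism that commutes with $\Z^2$-translations. It preserves critical points, wells and depths. In the new coordinates
\[
U_\xi=\big[\cos2\pi u-\xi_1u\big]+\big[\cos2\pi y_2-\xi_1\sin2\pi y_2-\xi_2y_2\big].
\]
This is separable, with sinusoidal periodic parts of amplitudes $1$ and $\sqrt{1+\xi_1^2}$. The yield forces of a sinusoid of amplitude $b$ are $A^\pm=A(b)$. So the proof of Theorem~\ref{thm:sep} gives $\theta_*\ge2$ and the formula for $\cS$.

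The function $A$ is strictly increasing on $[1,\infty)$. Hence the two points $\big(\pm A(1),A(\sqrt{1+A(1)^2})\big)$ belong to $\cS$, while their midpoint does not.
\end{proof}

\section{Discussion}\label{sec:discussion}

For periodic microstructure, the question of the introduction has the following answer.
\begin{itemize}
\item A linearly damped Brownian particle has a rate-independent limit in every dimension, and the continuum, low-temperature and slow-loading limits can be taken together.
\item The limit depends on temperature and loading rate only through $\theta$. The microstructure enters through the depth function $D$ and the flooded Agmon metric.
\item The energy-dissipation functional of the limit, including the cost of jump transitions, is the large-deviations rate functional. This is the conclusion conjectured in~\cite{BP16} for the lattice model, obtained here for the underlying diffusion and with a modified contact potential.
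\item In several dimensions the natural limit object is the pair $(\fp,\cS)$. It cannot in general be reduced to a convex dissipation potential.
\end{itemize}

Small-noise transport in a tilted periodic potential with a \emph{fixed} force has been studied in~\cite{CY15}, and in~\cite{BK21} through persistent homology. There the object of interest is the mean velocity or flux. Here the force depends on the state and on time, and the flooded landscape also gives the cost of atypical displacements.

Several questions remain open. For $\theta\in\mathcal N$ we prove only parts (a) and (b) of Theorem~\ref{thm:main}. We do not expect the exceptional set to be removable in general, since a well of depth exactly $\theta$ holds the particle or not according to subexponential factors in $\tau_n$. The cases $\theta=0$ and $\theta\ge\theta_*$ are not covered, and neither is random microstructure. Finally, outside the setting of Theorem~\ref{thm:sep}(b), the system $\J=0$ may have several solutions. Which of them the process selects is not visible at speed $n\beta_n$, and may depend on the relative size of $n$ and $\beta_n$.

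\end{document}
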